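# The classification of small braidings on weight modules of quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franke, Runkel and Schomerus constructed one small braiding between finite-dimensional modules and weight modules of an unrolled quantum group, for $q$ not a root of unity. We determine all full monoidal subcategories of weight modules that admit a small braiding, and all small braidings on each of them. No ansatz for the braiding is made. The classification holds for arbitrary groups of weights, in symmetrizable Kac–Moody type, and for restricted quantum groups at roots of unity. We also classify the quantum moment maps of internal endomorphism algebras at numerical $q$.

## 1. Known and new results

Let $\mathcal B$ be a full monoidal subcategory of a monoidal category $\mathcal D$. A *small braiding* [FRS, Def. 2.16] is a family of isomorphisms $\sigma_{X,Y}:X\otimes Y\to Y\otimes X$, defined whenever $X$ or $Y$ lies in $\mathcal B$, which is natural and satisfies the hexagon identities. The axioms are written out in §2.2. Its *reverse* $\tilde\sigma_{X,Y}=\sigma_{Y,X}^{-1}$ is again a small braiding.

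Let $\mathfrak g$ be semisimple with $s$ simple factors, root lattice $Q$ and weight lattice $P$. Let $q\in\mathbb C^\times$ not be a root of unity, and fix $\log q$. Let $\mathcal C$ be the category of finite-dimensional type 1 modules of $U_q\mathfrak g$. Let $\mathcal D^H$ be the category of all weight modules of the unrolled quantum group.

### Best previous results

The main theorem of [FRS] (Theorem 1.1) constructs one small braiding on $\mathcal C\subset\mathcal D^H$. Their Proposition 3.2 does the same for all finite-dimensional weight modules. Their Theorem 1.2 constructs one quantum moment map on each internal endomorphism algebra, for a formal parameter $\hbar$.

The existence mechanism is the classical $R$-matrix [Lu, Ja]. It also underlies the $L$-operators of [RTF] and the braidings at roots of unity in [GP, Ru].

The uniqueness theorems I know either prescribe a triangular form of the $R$-matrix ([Lu, Thm. 4.1.2], [KT], [LN]) or concern only the finite-dimensional theory [Ga]. As reported in [FRS], Wang and Wojciechowski proved that the category of all finite-dimensional $U_q\mathfrak{sl}_2$-modules has no braiding.

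I know of no later work on small braidings. I could not search the literature, and attributions beyond [FRS] are from memory.

### New results

In the setting of [FRS], we prove the following.

**Theorem A.**

1. A full monoidal subcategory $\mathcal B\subset\mathcal D^H$ admits a small braiding **if and only if** all its objects are locally finite. All its small braidings are listed in Theorem C.
2. The inclusion $\mathcal C\subset\mathcal D^H$ has **exactly $2^s$** small braidings. For simple $\mathfrak g$, these are the one in [FRS] and its reverse.
3. The inclusion of $\mathcal C$ into the weight modules, or into all modules, of the ordinary algebra $U_q\mathfrak g$ admits a small braiding **if and only if** $P=Q$. After adjoining $K_\mu$ for $\mu\in P$, the inclusion of $\mathcal C$ into all modules has exactly $2^s$ small braidings.
4. For the small braiding of [FRS] and every $0\ne X\in\mathcal D^H$, the internal endomorphism algebra of $X$ has **exactly $|P/Q|$** quantum moment maps.

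Parts 1–3 follow from our main result, the general classification in Theorem B. Its existence direction is a variant of the classical computation. The new content is the necessity of local finiteness and the completeness of the list. Section 7 also gives the counterexample asked for in [FRS, Remark 2.20].

The proof factors each half of a small braiding as lower triangular, diagonal and upper triangular, in the spirit of the universal $T$-matrix of [FG]. The two halves agree on $\mathcal B\times\mathcal B$, so their diagonal parts agree. This turns out to force the shape of the whole braiding.

## 2. The general theorem

### 2.1 The algebra

Fix a finite set $I$ and a symmetric matrix $(q_{ij})$ over $\mathbb C^\times$ with
$$q_{ii}\neq1\quad\text{and}\quad q_{ij}\ne-1\qquad\text{for all }i,j\in I\ \ (\text{including }i=j).$$
Join $i\ne j$ by an edge if $q_{ij}\ne1$. The word "component" refers to this graph. Put $Q=\bigoplus\mathbb Z\alpha_i$ and $Q_+=\bigoplus\mathbb Z_{\ge0}\alpha_i$.

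Let $U$ be the Hopf algebra generated by commuting grouplikes $K_i^{\pm1}$ and elements $E_i,F_i$, with
$$K_iE_jK_i^{-1}=q_{ij}E_j,\qquad K_iF_jK_i^{-1}=q_{ij}^{-1}F_j,\qquad [E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}),$$
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i.$$
We take $U^+=\langle E_i\rangle$ and $U^-=\langle F_i\rangle$ to be the Nichols algebras, that is, the free algebras modulo the radical of the Drinfeld–Lusztig pairing. For $\beta=\sum\beta_i\alpha_i$, write $K_\beta=\prod K_i^{\beta_i}$.

For $y\in U^-_{-\beta}$ and $x\in U^+_\gamma$ we have
$$\Delta y\in\bigoplus_{\beta'+\beta''=\beta}U^-_{-\beta'}K_{\beta''}^{-1}\otimes U^-_{-\beta''},\qquad
\Delta x\in\bigoplus_{\gamma'+\gamma''=\gamma}U^+_{\gamma'}\otimes K_{\gamma'}U^+_{\gamma''}.\tag{1}$$
The extreme components of $\Delta y$ are $y\otimes1$ and $K_\beta^{-1}\otimes y$. Those of $\Delta x$ are $x\otimes K_\gamma$ and $1\otimes x$. Write the component with $\beta''=\alpha_i$ as $\partial_i(y)K_i^{-1}\otimes F_i$, and the one with $\gamma'=\alpha_i$ as $E_i\otimes K_i\partial_i(x)$.

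We use three standard facts. See [Lu, Chs. 1, 3, 4] and [Ja, Chs. 4, 6–8], and for general $(q_{ij})$ see [He, ARS].

**(U1)** Multiplication $U^-\otimes U^+\otimes\mathbb C[K_i^{\pm1}]\to U$ is bijective, $U^\pm$ is graded by $\pm Q_+$, and $E_i,F_i\neq0$.

**(U2)** A homogeneous element of $U^\pm$ of nonzero degree that is killed by all $\partial_i$ is zero. In particular, generators belonging to different components commute.

**(U3)** There are $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$, with $\Theta_0=1\otimes1$ and $\Theta_{\alpha_i}=E_i\otimes F_i$, such that $\Theta=\sum_\beta\Theta_\beta$ satisfies, degree by degree,
$$\Theta\,\Delta(u)=\bar\Delta(u)\,\Theta\qquad(u=E_i,F_i),$$
$$(\Delta\otimes1)\Theta=\sum_\beta(K_\beta)_2(\Theta_\beta)_{13}\Theta_{23},\qquad
(1\otimes\Delta)\Theta=\sum_\beta(K_\beta^{-1})_2(\Theta_\beta)_{13}\Theta_{12}.$$
Here $\bar\Delta E_i=E_i\otimes K_i^{-1}+1\otimes E_i$ and $\bar\Delta F_i=F_i\otimes1+K_i\otimes F_i$.

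The main examples have $q_{ij}=q^{(\alpha_i,\alpha_j)}$, with $d_i=(\alpha_i,\alpha_i)/2$:

- Every symmetrizable Kac–Moody algebra is allowed when $q$ is not a root of unity. For semisimple $\mathfrak g$, we get $U=U_q\mathfrak g$ with $F_i$ rescaled by $q^{d_i}-q^{-d_i}$.
- For semisimple $\mathfrak g$, every root of unity with all $q^{4d_i}\ne1$ is allowed. We get the restricted quantum group, with $U^\pm$ finite-dimensional.

### 2.2 Modules and small braidings

A *weight group* is an abelian group $\Lambda\supset Q$ with characters $k_i:\Lambda\to\mathbb C^\times$ such that $k_i(\alpha_j)=q_{ij}$. Put $k_\beta=\prod k_i^{\beta_i}$, and partially order $\Lambda$ using $Q_+$.

Let $\mathcal D=\mathcal D_\Lambda$ be the monoidal category of $\Lambda$-graded $U$-modules $X$ on which $E_i$ has degree $\alpha_i$, $F_i$ has degree $-\alpha_i$, and $K_i|_{X_\lambda}=k_i(\lambda)$. Morphisms preserve degree. The choice $\Lambda=\mathfrak h^*$, $k_i(\lambda)=q^{(\alpha_i,\lambda)}$ gives $\mathcal D^H$.

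A module is *locally finite* if $\dim Uv<\infty$ for every vector $v$. By (U1) and the grading, this holds exactly when each $v$ is killed by all sufficiently long monomials in the $E_i$ and all sufficiently long monomials in the $F_i$.

Fix any full monoidal subcategory $\mathcal B\subset\mathcal D$. Write $\sigma=\mathrm{flip}\circ R$. A small braiding is then a family of degree-preserving linear automorphisms $R_{X,Y}$ of $X\otimes Y$, defined for $X\in\mathcal B$ or $Y\in\mathcal B$, such that:

- **(R1)** $R\Delta(u)=\Delta^{\rm op}(u)R$ for $u\in U$.
- **(R2)** $R$ is natural on $\mathcal B\times\mathcal D$ and on $\mathcal D\times\mathcal B$.
- **(R3)** $R_{X\otimes Y,Z}=R_{13}R_{23}$ if $X,Y\in\mathcal B$ or $Z\in\mathcal B$. Also $R_{X,Y\otimes Z}=R_{13}R_{12}$ if $X\in\mathcal B$ or $Y,Z\in\mathcal B$.

Let $\Gamma\subset\Lambda$ be the subgroup generated by the weights of objects of $\mathcal B$. Call $i$ *active* if $K_i^2\ne1$ on some object of $\mathcal B$.

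Suppose $K_i^2=1$ on $V$ and $q_{ij}\neq1$, which includes the case $j=i$. Conjugation by $K_i^2$ shows that $E_j=F_j=0$ on $V$. Conversely, $E_j=0$ forces $K_j^2=1$. Hence the active nodes form a union of components, and
$$i\text{ is active}\iff E_i\ne0\text{ on some object of }\mathcal B\iff\alpha_i\in\Gamma .$$
The last equivalence uses $k_i(\alpha_i)^2\ne1$.

### 2.3 Statement

A *sign function* is a map $\varepsilon:I\to\{\pm1\}$ that is constant on components and equals $+1$ on inactive nodes. Put $I_\pm=\varepsilon^{-1}(\pm1)$. Let $\Theta^\pm$ be the sum of those $\Theta_\beta$ for which $\beta$ is supported in $I_\pm$.

A *toral datum* consists of a sign function $\varepsilon$ and two homomorphisms $\lambda\mapsto g_\lambda$, $\lambda\mapsto h_\lambda$ from $\Lambda$ to the monoidal automorphisms of the forgetful functor from $\mathcal B$ to $\Lambda$-graded vector spaces. They must satisfy:

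- **(T1)** $g_{\alpha_i}=h_{\alpha_i}=K_i^{\varepsilon_i}$.
- **(T2)** $g_\lambda E_ig_\lambda^{-1}=k_i(\lambda)^{\varepsilon_i}E_i$ and $g_\lambda F_ig_\lambda^{-1}=k_i(\lambda)^{-\varepsilon_i}F_i$, and likewise for $h_\lambda$.
- **(T3)** $g_\mu v\otimes w=v\otimes h_\nu w$ for $V,W\in\mathcal B$, $v\in V_\nu$ and $w\in W_\mu$.

Define $G_{X,Y}$ on $X_\nu\otimes Y_\mu$ to be $g_\mu\otimes1$ if $X\in\mathcal B$, and $1\otimes h_\nu$ if $Y\in\mathcal B$. This is consistent by (T3).

**Theorem B.** If some object of $\mathcal B$ is not locally finite, then $\mathcal B\subset\mathcal D_\Lambda$ has no small braiding. Otherwise,
$$(\varepsilon,g,h)\longmapsto R=(\Theta^-_{21})^{-1}\,G\,\Theta^+\tag{2}$$
is a bijection from toral data to small braidings.

In the principal cases the toral data are given by scalars.

**Theorem C.** Suppose all objects of $\mathcal B$ are locally finite. Suppose also that either

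- (a) $U=U_q\mathfrak g$, with $\mathfrak g$ semisimple and $q$ not a root of unity, or
- (b) $\Gamma=\Lambda$.

Then small braidings correspond bijectively to pairs $(\varepsilon,\chi)$. Here $\varepsilon$ is a sign function, and
$$\chi:(\Gamma\times\Lambda)\cup(\Lambda\times\Gamma)\to\mathbb C^\times$$
is a bicharacter on each of the two pieces, satisfying
$$\chi(\alpha_i,\lambda)=\chi(\lambda,\alpha_i)=k_i(\lambda)^{\varepsilon_i}\qquad\text{whenever these are defined.}\tag{3}$$
The small braiding is (2), with $G=\chi(\nu,\mu)$ on $X_\nu\otimes Y_\mu$.

In particular, case (b) with $\mathcal B=\mathcal D$ lists all braidings on the weight modules of a restricted unrolled quantum group at the roots of unity allowed above.

## 3. From toral data to small braidings

Assume the objects of $\mathcal B$ are locally finite, and fix a toral datum. If one tensor factor lies in $\mathcal B$, then $\Theta^\pm$ and $\Theta^\pm_{21}$ act by finite sums on each vector. They are locally unipotent, hence invertible. So (2) defines degree-preserving automorphisms satisfying (R2). Put $\Psi=(\Theta^-_{21})^{-1}$.

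The family $G$ satisfies (R3) and commutes with $K_i\otimes1$ and $1\otimes K_i$. By (T1) and (T2), conjugation by $G$ acts as follows:
$$\begin{aligned}
E_i\otimes1&\mapsto E_i\otimes K_i^{\varepsilon_i},&\qquad 1\otimes E_i&\mapsto K_i^{\varepsilon_i}\otimes E_i,\\
F_i\otimes1&\mapsto F_i\otimes K_i^{-\varepsilon_i},&1\otimes F_i&\mapsto K_i^{-\varepsilon_i}\otimes F_i.
\end{aligned}\tag{4}$$

**Proof of (R1).** Let $u=E_i$ or $F_i$.

If $i\in I_+$, then $\Theta^+\Delta(u)=\bar\Delta(u)\Theta^+$ by (U3), and $G\bar\Delta(u)=\Delta^{\rm op}(u)G$ by (4). Moreover $\Psi$ commutes with $\Delta^{\rm op}(u)$.

If $i\in I_-$, then $\Theta^+$ commutes with $\Delta(u)$. Also $G\Delta(u)=\bar\Delta^{\rm op}(u)G$ by (4), and $\Psi\bar\Delta^{\rm op}(u)=\Delta^{\rm op}(u)\Psi$ by (U3).

In both cases (R1) follows. It is clear for $u=K_i$.

**Proof of (R3).** By (4), the coproduct formulas of (U3) can be written as
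$$\begin{aligned}
(\Delta\otimes1)\Theta^+&=G_{23}^{-1}\Theta^+_{13}G_{23}\Theta^+_{23},&\qquad(\Delta\otimes1)\Psi&=\Psi_{13}G_{13}\Psi_{23}G_{13}^{-1},\\
(1\otimes\Delta)\Theta^+&=G_{12}^{-1}\Theta^+_{13}G_{12}\Theta^+_{12},&(1\otimes\Delta)\Psi&=\Psi_{13}G_{13}\Psi_{12}G_{13}^{-1}.
\end{aligned}$$
The right column is obtained by permuting the legs in (U3) and inverting. The legs of $\Psi$ commute with those of $\Theta^+$, so
$$R_{X\otimes Y,Z}=\Psi_{13}G_{13}\Psi_{23}\Theta^+_{13}G_{23}\Theta^+_{23}=R_{13}R_{23},$$
$$R_{X,Y\otimes Z}=\Psi_{13}G_{13}\Psi_{12}\Theta^+_{13}G_{12}\Theta^+_{12}=R_{13}R_{12}.$$
Thus (2) is a small braiding.

**Remark 1.** For one fixed locally finite $V$, the identity $R_{V,Y\otimes Z}=R_{13}R_{12}$ used only that $\lambda\mapsto g_\lambda$ is a degree-preserving action on $V$ satisfying (T1) and (T2). Monoidality of $g_\lambda$ was not needed.

**Remark 2.** The component of (2) that preserves the weight of the second factor is $G$. Every other component shifts that weight by a nonzero element of the monoid generated by $-\alpha_i$ $(i\in I_+)$ and $\alpha_j$ $(j\in I_-)$. Such shifts cannot cancel.

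Hence $R$ determines $g$ and $h$. By (T1), it also determines $\varepsilon$ on the active nodes. So the map in Theorem B is injective.

## 4. Gauss factorization

Choose homogeneous bases $\{y\}$ of $U^-$ and $\{x\}$ of $U^+$ containing $1$ and the generators. Throughout, $y$ has degree $-\beta$ and $x$ has degree $\gamma$. Let $1_\lambda$ be the projection onto weight $\lambda$.

For $\kappa\in\Lambda$, let
$$\Pi_\kappa=U\Big/\sum_iU\bigl(K_i-k_i(\kappa)\bigr),$$
with its generator $p_\kappa$ placed in degree $\kappa$. This is an object of $\mathcal D$ with basis $\{yxp_\kappa\}$, and $\operatorname{Hom}(\Pi_\kappa,X)=X_\kappa$.

Fix $V\in\mathcal D$. Let $T_X$ be degree-preserving linear automorphisms of $V\otimes X$, natural in $X\in\mathcal D$, such that
$$T_{X\otimes Y}=T_{13}T_{12}.\tag{5}$$
Define operators $t_{y,x}(\lambda)$ on $V$, of degree $\beta-\gamma$, by the finite sums
$$T(v\otimes p_\kappa)=\sum_{y,x}t_{y,x}(\kappa+\gamma)v\otimes yxp_\kappa.\tag{6}$$
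By naturality, on every $V\otimes X$ we have
$$T=\sum_{y,\lambda,x}t_{y,x}(\lambda)\otimes y1_\lambda x.$$
Below, "comparing coefficients" means evaluating on $v\otimes p_\kappa$ or $v\otimes p_\kappa\otimes p_{\kappa'}$. Only finite sums occur. Put
$$g_\lambda=t_{1,1}(\lambda),\qquad a_y=t_{y,1}(0),\qquad b_x=t_{1,x}(0),\qquad a_i=a_{F_i},\qquad b_i=b_{E_i}.$$

**Lemma 3.**

(a) We have $g_0=1$, $g_{\lambda+\mu}=g_\lambda g_\mu$, and
$$g_\lambda a_ig_\lambda^{-1}=k_i(\lambda)a_i,\qquad g_\lambda b_ig_\lambda^{-1}=k_i(\lambda)b_i.\tag{7}$$

(b) Each $v\in V$ is killed by all sufficiently long products of the $a_y$ with $y\ne1$. The same holds for the $b_x$ with $x\neq1$.

(c) $T=AGB$, where $G=\sum_\lambda g_\lambda\otimes1_\lambda$ and the operators $A-1$ and $B-1$ are locally nilpotent. The operator $A-1$ strictly lowers the weight of the second factor, and $B-1$ strictly raises it. Both preserve total weight.

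(d) $T$ is determined by the operators $g_\lambda,a_i,b_i$.

(e) Suppose also that $T\Delta(u)=\Delta^{\rm op}(u)T$ for all $u$. Then, with $k=k_i(\lambda)$,
$$g_\lambda E_ig_\lambda^{-1}=k^{-1}E_i+(k-k^{-1})K_ia_i,\tag{8}$$
$$g_\lambda F_ig_\lambda^{-1}=k^{-1}F_i-(k-k^{-1})b_iK_i^{-1},\tag{9}$$
$$K_ig_{\alpha_i}^{-1}=1+q_{ii}^{-1}b_iE_i-E_ib_i.\tag{10}$$

*Proof.* (a) On the unit object, $T$ equals $g_0$. By (5) it is an invertible idempotent, so $g_0=1$.

On $X\otimes Y$, the operator $y1_\nu x$ acts as $\sum_{\lambda+\mu=\nu}\Delta(y)(1_\lambda\otimes1_\mu)\Delta(x)$. By (1), each leg of this expression already has its $U^-$-part on the left and its $U^+$-part on the right. In (5), compare the coefficients of $y1_\lambda\otimes1_\mu x$, and then those of $1_\lambda x\otimes y1_\mu$:
$$t_{y,x}(\lambda+\mu)=t_{1,x}(\mu)\,t_{y,1}(\lambda),\tag{11}$$
$$k_\beta(\lambda)^{-1}k_\gamma(\mu)\,t_{y,x}(\lambda+\mu)=t_{y,1}(\mu)\,t_{1,x}(\lambda).\tag{12}$$
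Equation (11) shows that $g$ is a homomorphism, that $t_{y,1}(\lambda)=g_\lambda a_y$, and that $t_{1,x}(\lambda)=b_xg_\lambda$. Use (12) once with $\mu=0$, and once with $y=1$ and $\lambda=0$. This gives
$$t_{y,x}(\lambda)=k_\beta(\lambda)k_\gamma(\lambda)^{-1}\,a_yg_\lambda b_x.\tag{13}$$
Comparing the two expressions for $t_{F_i,1}(\lambda)$, and the two for $t_{1,E_i}(\lambda)$, gives (7).

(b) Take $\kappa=0$ in (6). For fixed $v$, almost all $a_yv$ vanish. So do almost all vectors
$$t_{1,x}(\gamma)v=k_\gamma(\gamma)^{-1}g_\gamma b_xv,$$
and hence almost all $b_xv$.

The coefficient of $y''1_0\otimes y'1_0$ in (5) expresses $a_{y'}a_{y''}$ as a linear combination of the $a_y$ with $\deg y=\deg y'+\deg y''$. The coefficient of $1_0x''\otimes1_0x'$ does the same for $b_{x'}b_{x''}$. So a product of $m$ nonconstant factors is a combination of operators indexed by basis elements of height at least $m$. This proves (b).

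(c) Put
$$A=\sum_ya_y\otimes yK_\beta,\qquad B=\sum_xb_x\otimes K_\gamma^{-1}x.$$
These sums are finite on each vector. Equation (13) says $T=AGB$, and (b) gives local nilpotence.

(d) Let $\mathbf a_\beta=\sum_{\deg y=-\beta}a_y\otimes y$ and $\mathbf b_\gamma=\sum_{\deg x=\gamma}b_x\otimes x$. The coefficients of $y1_0\otimes F_i1_0$ and of $1_0E_i\otimes1_0x$ in (5) give
$$(1\otimes\partial_i)\mathbf a_\beta=(a_i\otimes1)\mathbf a_{\beta-\alpha_i},\qquad(1\otimes\partial_i)\mathbf b_\gamma=\mathbf b_{\gamma-\alpha_i}(b_i\otimes1).$$
By (U2) and induction on height, the $a_i$ and $b_i$ determine all $a_y$ and $b_x$. Now apply (13).

(e) We have
$$T(E_i\otimes K_i+1\otimes E_i)=(K_i\otimes E_i+E_i\otimes1)T,$$
$$T(F_i\otimes1+K_i^{-1}\otimes F_i)=(1\otimes F_i+F_i\otimes K_i^{-1})T.$$
Reorder the second legs using
$$E_iy1_\lambda x=y1_{\lambda+\alpha_i}E_ix+[E_i,y]1_\lambda x,\qquad y1_\lambda xF_i=yF_i1_{\lambda+\alpha_i}x+y1_\lambda[x,F_i].$$
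The commutators have degree zero only for $y=F_i$ and $x=E_i$, respectively. In those cases they contribute the scalar $k-k^{-1}$. The coefficients of $1_\lambda$ in the two equations therefore give
$$k\,g_\lambda E_i=E_ig_\lambda+(k-k^{-1})\,k\,K_ia_ig_\lambda,\qquad g_\lambda F_i+(k-k^{-1})b_ig_\lambda K_i^{-1}=k^{-1}F_ig_\lambda .$$
These are (8) and (9).

The coefficient of $1_0E_i$ in the first equation gives
$$q_{ii}^{-1}b_iE_i+1=K_ig_{-\alpha_i}+E_ib_i.$$
Here the commutator term vanishes because $k_i(0)=1$. This is (10). ∎

## 5. Proof of Theorem B

Let $R$ be any small braiding on $\mathcal B\subset\mathcal D$. We assume nothing about the objects of $\mathcal B$.

For each $V\in\mathcal B$, apply Lemma 3 to $R_{V,-}$. This gives operators $g_\lambda,a_i,b_i$, which are natural in $V$ by (R2). Apply it also to the reverse $\tilde R_{V,X}=(R_{X,V})_{21}^{-1}$, obtaining $\tilde g_\lambda,\tilde a_i,\tilde b_i$. Put $h_\lambda=\tilde g_\lambda^{-1}$.

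**Step 1. The diagonal parts agree.** Let $V,W\in\mathcal B$. Lemma 3(c) gives two factorizations of the same operator:
$$AGB=R_{V,W}=\tilde B_{21}^{-1}\tilde G_{21}^{-1}\tilde A_{21}^{-1}.$$
Hence
$$\tilde B_{21}\,A\,G=\tilde G_{21}^{-1}\,\tilde A_{21}^{-1}\,B^{-1}.$$
The left side is $G$ plus terms that strictly lower the $W$-weight. By local nilpotence, $\tilde A_{21}^{-1}$ and $B^{-1}$ are geometric series. So the right side is $\tilde G_{21}^{-1}$ plus terms that strictly raise the $W$-weight. Therefore $G=\tilde G_{21}^{-1}$, which is (T3).

For nonzero $v\in V_\nu$ and $w\in W_\mu$, (T3) implies $g_\mu v=cv$ and $h_\nu w=cw$ for one scalar $c$. The first equation shows that $c$ does not depend on $(W,w)$. The second shows that it does not depend on $(V,v)$. Write $c=\chi(\nu,\mu)$.

The weights of objects of $\mathcal B$ form a monoid. Since $g$ and $h$ are homomorphisms, $\chi$ is bimultiplicative on this monoid. It therefore extends to a bicharacter of $\Gamma$, and
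$$g_\mu|_{V_\nu}=\chi(\nu,\mu),\qquad h_\mu|_{V_\nu}=\chi(\mu,\nu)\qquad(\mu\in\Gamma,\ V\in\mathcal B).\tag{14}$$

**Step 2. The signs.** Let $i$ be active, so that $\alpha_i\in\Gamma$. Put $c_i=\chi(\alpha_i,\alpha_i)$. By (14), conjugation by $g_{\alpha_i}$ multiplies every operator of degree $\pm\alpha_i$ by $c_i^{\pm1}$. Taking $\lambda=\alpha_i$ in (7)–(9) gives, on every object of $\mathcal B$,
$$(c_i-q_{ii})a_i=0,\qquad (c_i-q_{ii}^{-1})E_i=(q_{ii}-q_{ii}^{-1})K_ia_i,$$
$$(c_i^{-1}-q_{ii}^{-1})F_i=-(q_{ii}-q_{ii}^{-1})b_iK_i^{-1}.$$
The first two equations imply $(c_i-q_{ii})(c_i-q_{ii}^{-1})E_i=0$. Since $i$ is active and $q_{ii}^2\neq1$, we have $c_i=q_{ii}^{\varepsilon_i}$ for a unique sign $\varepsilon_i$. It follows that
$$(a_i,b_i)=\begin{cases}(K_i^{-1}E_i,\ 0)&\text{if }\varepsilon_i=+1,\\ (0,\ -F_iK_i)&\text{if }\varepsilon_i=-1.\end{cases}\tag{15}$$

If $i$ is inactive, then $E_i=F_i=0$. Equations (8) and (9) with $\lambda=\alpha_i$ give $a_i=b_i=0$. So (15) holds with $\varepsilon_i=+1$.

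Substituting (15) into (8) and (9) gives (T2) for $g$. The right side of (10) equals $1$ if $\varepsilon_i=+1$. It equals $1+[E_i,F_i]K_i=K_i^2$ if $\varepsilon_i=-1$. This gives (T1) for $g$.

Let $i,j$ be adjacent and active. Computing $g_{\alpha_j}E_ig_{\alpha_j}^{-1}$ by (T1) and by (T2) gives $q_{ij}^{\varepsilon_j}=q_{ij}^{\varepsilon_i}$. Since $q_{ij}^2\ne1$, we get $\varepsilon_i=\varepsilon_j$. Thus $\varepsilon$ is a sign function.

The same argument applies to $\tilde R$. By (14), its constant is $\tilde c_i=c_i^{-1}$, so its signs are $-\varepsilon_i$ on active nodes. On inactive nodes $K_i=K_i^{-1}$. Hence $h=\tilde g^{-1}$ also satisfies (T1) and (T2).

**Step 3. Local finiteness.** Equation (15), applied to $R$ and to $\tilde R$, gives
$$E_i=K_ia_i,\quad F_i=-\tilde b_iK_i^{-1}\qquad(i\in I_+),$$
$$E_i=K_i\tilde a_i,\quad F_i=-b_iK_i^{-1}\qquad(i\in I_-).$$
Let $v$ be a homogeneous vector in an object of $\mathcal B$. By Lemma 3(b), $v$ is killed by all long monomials in $\{E_i\}_{i\in I_+}$ and by all long monomials in $\{E_i\}_{i\in I_-}$. These two families commute, so $v$ is killed by all long monomials in the $E_i$. The same holds for the $F_i$. Thus every object of $\mathcal B$ is locally finite.

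**Step 4. The formula.** Fix $V\in\mathcal B$. By Step 3, the operator $T'_X=(\Theta^-_{21})^{-1}G\Theta^+$ is defined on every $V\otimes X$. By Step 2 and Remark 1, the family $T'$ satisfies the hypotheses of Lemma 3.

The second legs of $\Theta^-_{21}$ and $\Theta^+$ commute, so reordering $T'$ produces no commutator terms. We can therefore read off its coefficients:

- The coefficient of $1_\lambda$ is $g_\lambda$.
- The coefficient of $F_i1_0$ is $g_{-\alpha_i}E_i=K_i^{-1}E_i$ for $i\in I_+$, and zero for $i\in I_-$.
- The coefficient of $1_0E_i$ is $-F_ig_{-\alpha_i}=-F_iK_i$ for $i\in I_-$, and zero for $i\in I_+$.

By (15) and Lemma 3(d), $R_{V,X}=T'_X$.

Apply this conclusion to $\tilde R$. Every $\Theta_\beta$ involving an inactive node acts by zero, so
$$\tilde R_{V,X}=(\Theta^+_{21})^{-1}\tilde G\,\Theta^-.$$
Flipping and inverting shows that $R_{X,V}$ is also given by (2).

**Step 5. Monoidality.** For $V,W\in\mathcal B$, take the component of $R_{V\otimes W,X}=R_{13}R_{23}$ that preserves the $X$-weight. By the weight argument in Remark 2, this gives $G_{V\otimes W,X}=G_{13}G_{23}$. Taking $X=\Pi_\lambda$ shows that $g_\lambda$ is monoidal. The same argument for $\tilde R$ shows that $h_\lambda$ is monoidal.

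So $(\varepsilon,g,h)$ is a toral datum whose image under (2) is $R$. Together with §3, this proves Theorem B. ∎

## 6. Explicit classification

### 6.1 Proof of Theorem C

**Lemma 4.** In case (a) of Theorem C, let $g$ be a monoidal automorphism of the forgetful functor from $\mathcal B$ to graded vector spaces. Suppose $gF_ig^{-1}=t_i^{-1}F_i$ for scalars $t_i$. Then there is a unique character $c$ of $\Gamma$ such that $g|_{V_\nu}=c(\nu)$ for all $V\in\mathcal B$.

*Proof.* Finite-dimensional $U_q\mathfrak g$-modules are completely reducible [Ja, Chs. 5–6]. This remains true in the graded category, because the degree-zero part of a $U$-linear projection onto a graded submodule is again such a projection. So the objects of $\mathcal B$ are semisimple in $\mathcal D$.

Call a nonzero homogeneous vector *singular* if all $E_i$ kill it. Let $S$ be the set of weights of singular vectors in objects of $\mathcal B$. A singular vector of weight $\lambda$ generates a direct summand isomorphic to the simple highest weight module $L(\lambda)$.

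Since $\mathcal B$ is full, $g$ commutes with projections onto these summands and with the morphisms identifying two of them. Thus $g$ acts on all singular vectors of weight $\lambda$ by one scalar $c(\lambda)$. Tensor products of singular vectors are singular. So $S$ is a monoid, and $c$ extends to a character of the group $\langle S\rangle$.

By $\mathfrak{sl}_2$-theory, for $\lambda\in S$ we have $k_i(\lambda)^2=q_{ii}^{n_i(\lambda)}$ with $n_i(\lambda)\in\mathbb Z_{\ge0}$. A singular vector $v$ of weight $\lambda$ has $F_iv\ne0$ exactly when $n_i(\lambda)>0$. Let $J$ be the set of $i$ for which this happens for some $\lambda\in S$.

Take such $i,\lambda,v$. The plane spanned by $F_iv\otimes v$ and $v\otimes F_iv$ is killed by $E_j$ for $j\ne i$. It is mapped by $E_i$ into the line through $v\otimes v$. So it contains a singular vector. On this plane $g$ acts by $t_i^{-1}c(\lambda)^2$. Therefore
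$$2\lambda-\alpha_i\in S,\qquad\alpha_i\in\langle S\rangle,\qquad c(\alpha_i)=t_i.$$
Also $n_j(2\lambda-\alpha_i)>0$ for every neighbour $j$ of $i$. Hence $J$ is a union of components.

For $j\notin J$, the operator $F_j$ kills singular vectors and commutes with the $F_i$, $i\in J$. So each $L(\lambda)$ with $\lambda\in S$ is spanned by vectors $F_{i_1}\cdots F_{i_m}v$ with all $i_r\in J$. On such a vector, $g$ acts by
$$c(\lambda)\prod_r t_{i_r}^{-1}=c\Bigl(\lambda-\sum_r\alpha_{i_r}\Bigr).$$
Thus $\langle S\rangle=\Gamma$, and $c$ is as required. ∎

Let $(\varepsilon,g,h)$ be a toral datum. Each $g_\lambda$ acts through a character $\chi(-,\lambda)$ of $\Gamma$, and each $h_\lambda$ through a character $\chi(\lambda,-)$. In case (a) this is Lemma 4, and in case (b) it is (14). These characters are multiplicative in $\lambda$.

Conversely, any characters of this kind define monoidal automorphisms. Condition (T3) says that the two bicharacters agree on $\Gamma\times\Gamma$. Condition (T1) is (3) for $\lambda\in\Gamma$. Condition (T2) is (3) for active $i$, that is, for $\alpha_i\in\Gamma$. This proves Theorem C. ∎

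### 6.2 Proof of Theorem A(1)–(3)

Let a sign function $\varepsilon$ act on $\mathfrak h^*$ by the corresponding sign on each simple factor.

**Part 1.** Necessity is Theorem B. For existence, take $\varepsilon=+1$ and $\chi(\nu,\mu)=q^{(\nu,\mu)}$ in Theorem C.

**Part 2.** Here $\Gamma=P$ and all nodes are active, so there are $2^s$ sign functions. For each of them, $\chi(\nu,\mu)=q^{(\varepsilon\nu,\mu)}$ satisfies (3).

The ratio $z$ of two solutions with the same sign function is trivial on $Q\times\Lambda$ and on $\Lambda\times Q$. Put $N=|P/Q|$. Since $\Lambda=\mathfrak h^*$ is divisible, any $\lambda$ can be written as $N\lambda'$. Then
$$z(\nu,\lambda)=z(N\nu,\lambda')=1\qquad(\nu\in P),$$
and likewise $z(\lambda,\nu)=1$. So there is exactly one solution for each $\varepsilon$.

**Part 3.** Weight modules of $U_q\mathfrak g$ form the category $\mathcal D_\Lambda$ for $\Lambda=\operatorname{Hom}(Q,\mathbb C^\times)$. We write this group multiplicatively and embed $P$ by $\lambda\mapsto q^{(-,\lambda)}$. A small braiding gives a bicharacter on $P\times\Lambda$ with $\chi(\beta,t)=t(\varepsilon\beta)$ for $\beta\in Q$.

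Suppose $\nu\in P\setminus Q$. Then $N\varepsilon\nu\in Q\setminus NQ$. So there is $t\in\Lambda$ with $t^N=1$ and $t(N\varepsilon\nu)\ne1$. But
$$t(N\varepsilon\nu)=\chi(N\nu,t)=\chi(\nu,t^N)=1,$$
a contradiction. Thus for $P\ne Q$ there is no small braiding with the weight modules. By restriction, there is none with all modules.

Now let $U^P$ be obtained by adjoining the grouplikes $K_\mu$, $\mu\in P$. On a vector of weight $\lambda$ in an object of $\mathcal C$, let $K_\mu$ act by $q^{(\mu,\lambda)}$. For $V\in\mathcal C$, $v\in V_\nu$ and $\xi$ in any $U^P$-module, put
$$G(v\otimes\xi)=v\otimes K_{\varepsilon\nu}\xi,\qquad G(\xi\otimes v)=K_{\varepsilon\nu}\xi\otimes v.$$
The two definitions agree on $\mathcal C\times\mathcal C$. They satisfy (R2), (R3) and (4), and commute with all $K_\mu$ in each leg. So the computation in §3 gives $2^s$ distinct small braidings. These are the classical $L$-operators.

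It remains to show that there are no others. The $U^P$-modules on which the $K_\mu$ are diagonalizable form $\mathcal D_\Lambda$ for the divisible group $\Lambda=\operatorname{Hom}(P,\mathbb C^\times)$. The argument of part 2 gives at most $2^s$ small braidings there.

A small braiding with all modules is determined by this restriction. Indeed, evaluation on the regular module shows that $R_{V,-}$ is the action of an element of $\operatorname{End}(V)\otimes U^P$, and similarly for $R_{-,V}$. By the triangular decomposition, no nonzero element of $U^P$ kills every $p_\kappa$.

Finally, $U^P=U_q\mathfrak g$ when $P=Q$. This completes part 3. ∎

**Example.** For $\mathfrak{sl}_n$ and $\Lambda=P$, Theorem C gives $2n$ small braidings on $\mathcal C\subset\mathcal D_P$. They are indexed by a sign and a bicharacter of $P/Q$. Exactly two of them extend to $\mathcal D^H$.

### 6.3 The unrestricted algebra at roots of unity

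At roots of unity we used the restricted quantum group. With only the Serre relations, the statement of [FRS] becomes false.

**Proposition 5.** Let $\mathfrak g\ne0$ be semisimple, and let $q$ be a root of unity with all $q^{4d_i}\ne1$. Consider the unrolled quantum group with only the Serre relations. The inclusion of its finite-dimensional modules with weights in $P$ into all its weight modules has no small braiding.

*Proof.* This algebra satisfies (U1) [Ja, Ch. 4]. Steps 1 and 2 of §5, and Lemma 3 except for part (d), use neither (U2) nor (U3). So a small braiding would give $E_i=K_ia_i$ or $E_i=K_i\tilde a_i$.

Let $\ell$ be the order of $q_{ii}$, and include the powers of $F_i$ in the basis of $U^-$. The coefficient of $F_i^{m-1}1_0\otimes F_i1_0$ in (5) gives
$$a_i\,a_{F_i^{m-1}}=(1+q_{ii}+\dots+q_{ii}^{m-1})\,a_{F_i^m}.$$
Hence $a_i^\ell=0$, and likewise $\tilde a_i^\ell=0$. So $E_i^\ell=0$ on the whole subcategory.

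Now take the simple finite-dimensional module over $\mathbb C(\mathbf q)$, with $\mathbf q$ an indeterminate, having a lowest vector $w$ of weight $-\ell\omega_i$. Here $\omega_i$ is the fundamental weight. The monomials in the $E_j$ applied to $w$ span a lattice over $\mathbb C[\mathbf q]_{(\mathbf q-q)}$ that is stable under the generators. Its weight space of weight $-\ell\omega_i+\ell\alpha_i$ is free on $E_i^\ell w$. Reduction at $\mathbf q=q$ gives an object of the subcategory with $E_i^\ell\ne0$, a contradiction. ∎

## 7. Quantum moment maps

Let $\sigma$ be any small braiding on $\mathcal B\subset\mathcal D_\Lambda$, where the objects of $\mathcal B$ are finite-dimensional. Let $0\neq X\in\mathcal D$.

The internal hom $\underline{\operatorname{Hom}}(X,Y)$ is the span of the homogeneous linear maps $X\to Y$, with the adjoint action. Let $\mathcal E=\underline{\operatorname{Hom}}(X,X)$, with multiplication $m$ and evaluation $\mathrm{ev}:\mathcal E\otimes X\to X$. In this section, juxtaposition inside parentheses denotes the tensor product, and an object denotes its identity map.

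A *half-braided structure* on $\mathcal E$ is a natural family of isomorphisms $\eta_V:V\otimes\mathcal E\to\mathcal E\otimes V$, for $V\in\mathcal B$, satisfying the hexagon $\eta_{V\otimes W}=(\eta_VW)(V\eta_W)$ and
$$\eta_V(Vm)=(mV)(\mathcal E\sigma_{\mathcal E,V}^{-1})(\eta_V\mathcal E)=(mV)(\mathcal E\eta_V)(\sigma_{V,\mathcal E}\mathcal E).\tag{16}$$

**Theorem D.** Half-braided structures on $\mathcal E$ are in bijection with monoidal automorphisms of $\mathrm{id}_{\mathcal B}$.

*Proof.* The first equality in (16) says that $\sigma_{\mathcal E,V}\eta_V$ is a right $\mathcal E$-linear endomorphism of $V\otimes\mathcal E=\underline{\operatorname{Hom}}(X,V\otimes X)$. By adjunction, such endomorphisms are exactly the postcompositions with morphisms $\phi_V\in\operatorname{End}_{\mathcal D}(V\otimes X)$. This correspondence preserves invertibility and naturality.

Put
$$\tau_V=\sigma_{X,V}^{-1}\phi_V,\qquad \pi_V=(\mathrm{ev}\,V)(\mathcal E\sigma_{X,V}^{-1}).$$
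Naturality and the hexagon give $\sigma_{X,V}\pi_V=(V\mathrm{ev})(\sigma_{\mathcal E,V}X)$. Hence a morphism $f$ into $\mathcal E\otimes V$ is determined by $\pi_V(fX)$, and the correspondence reads
$$\pi_V(\eta_VX)=\tau_V(V\mathrm{ev}).\tag{17}$$

Apply $f\mapsto\pi_V(fX)$ to the first and third terms of (16). Use (17), the identity $\pi_V(mVX)=(\mathrm{ev}\,V)(\mathcal E\pi_V)$, and surjectivity of $\mathrm{ev}$. The two terms are equal if and only if
$$\tau_V(V\mathrm{ev})=(\mathrm{ev}\,V)(\mathcal E\tau_V)(\sigma_{V,\mathcal E}X).\tag{18}$$
By naturality and the hexagon, $\sigma_{V,X}$ solves (18). Write $\tau_V=\psi_V\sigma_{V,X}$. Then (18) says that $\psi_V\in\operatorname{End}_{\mathcal D}(X\otimes V)$ commutes with $\mathcal E\otimes1$.

The algebra $\mathcal E$ contains all matrix units of a homogeneous basis of $X$. So this condition means $\psi_V=1\otimes z_V$. By the formulas for $\Delta$, the map $1\otimes z_V$ is a morphism exactly when $z_V$ is.

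Finally, applying (17) twice gives
$$\pi_{V\otimes W}(\eta_VWX)(V\eta_WX)=(\tau_VW)(V\tau_W)(VW\mathrm{ev}).$$
So the hexagon for $\eta$ is equivalent to $\tau_{V\otimes W}=(\tau_VW)(V\tau_W)$. This is equivalent to $z_{V\otimes W}=z_V\otimes z_W$. ∎

**Proof of Theorem A(4).** We use [FRS, Prop. 2.22]. It states that half-braided structures correspond bijectively to quantum moment maps, provided $\mathcal C$ is ribbon and the coend $\int^{V\in\mathcal C}V^*\otimes V$ exists in $\mathcal D$ and is preserved by tensoring.

These hypotheses hold: $\mathcal C$ is ribbon, and $\mathcal D^H$ has all small colimits, which its tensor product preserves. By Lemma 4 with all $t_i=1$, the monoidal automorphisms of $\mathrm{id}_{\mathcal C}$ are the characters of $P/Q$. Now apply Theorem D. ∎

### A question of Franke, Runkel and Schomerus

Remark 2.20 of [FRS] asks whether every module braiding $e$ on the right modules over an algebra $\mathcal E$ in $\mathcal D$ yields a half-braided structure $\sigma_{\mathcal E,V}^{-1}e_{V,\mathcal E}$. The answer is no, already for $\mathcal C\subset\mathcal D^H$.

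Assume $P\ne Q$, and choose a nontrivial monoidal automorphism $z$ of $\mathrm{id}_{\mathcal C}$. Let $X=\mathbb 1\oplus M(\lambda)$, where $M(\lambda)$ is a Verma module with $\lambda\notin P$. Let $p\in\mathcal E$ be the projection onto $\mathbb 1$.

Every right $\mathcal E$-module $N$ in $\mathcal D^H$ decomposes naturally into the submodules
$$N^c=(Np)_c\oplus\bigl(N(1-p)\bigr)_{c-\lambda},\qquad c\in\mathfrak h^*/P,$$
where a subscript selects the weights in that coset. Tensoring on the left with $\mathcal C$ preserves this decomposition.

Let $e$ be the module braiding that [FRS, Prop. 2.19] associates with the half-braided structure $\psi_V=1$. Define $e'$ to be $e\circ(z_V\otimes1)$ on $V\otimes N^0$, and $e$ on the other summands. Since $z$ is natural and monoidal, $e'$ is again a module braiding.

We have $\mathcal E^0=p\mathcal E$. Hence $\sigma_{\mathcal E,V}^{-1}e'_{V,\mathcal E}$ corresponds to
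$$\psi_V=p\otimes z_V+(1-p)\otimes1 .$$
When $z_V\neq1$, this does not commute with $\mathcal E\otimes1$. By the proof of Theorem D, condition (16) fails.
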